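\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\I}{\mathfrak I}
\newcommand{\U}{\mathrm U}
\newcommand{\cD}{\mathcal D}
\newcommand{\hR}{\mathfrak h^*_{\mathbb R}}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hb}{\widehat\beta}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\T}{\otimes}
\newcommand{\pa}[2]{\langle #1,#2^\vee\rangle}
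\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Macdonald polynomials at infinity via real weights]
{Iwahori modules with real weights and nonsymmetric Macdonald polynomials
at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Kato and Makedonskyi proved that the nonsymmetric Macdonald
polynomials at $t=\infty$ are the characters of certain cyclic modules over
the Iwahori algebra. We give a short proof of this theorem for all types and
all weights. We attach a module to every real weight by a bound on lengths,
and follow its growth along a ray. The proof uses only the
Poincar\'e--Birkhoff--Witt theorem, the representation theory of
$\mathfrak{sl}_2$, alcoves, and the orthogonality that defines the Macdonald
polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The nonsymmetric Macdonald polynomials $E_\la(x,q,t)$ of a simple Lie algebra
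$\fg$ are orthogonal Laurent polynomials indexed by the weight lattice $P$
\cite{Ch,M}. At both extreme values of $t$ they become characters. At $t=0$
one finds affine Demazure modules in simply laced types \cite{S,I}, and, for
anti-dominant $\la$, local Weyl modules in all types \cite{CI}. The value
$t=\infty$ was studied in \cite{CO,OS,FM,NNS,Kat}. Feigin, Kato and
Makedonskyi \cite{FKM} realized it for every $\la$ by the following modules
over the Iwahori algebra $\I$ (the notation is explained in
Section~\ref{Prelim}).

\begin{dfn}[\cite{FKM}]\label{defU}
Write $\mu\in P$ as $\sigma(\la_-)$, where $\la_-$ is anti-dominant and
$\sigma\in W$ is as long as possible. Put $m_\beta=-\pa{\mu}{\beta}$. The
$\I$-module $U_\mu$ has a generator $u$ of weight $\mu$ and the defining
relations
\begin{align*}
(\fh\T z\bC[z])\,u&=0,\\
\big(\I\cap(\fg_{-\beta}\T\bC[z])\big)\,u&=0, &&\beta\in\sigma\Delta_+,\\
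(e_\beta\T z)^{m_\beta+1}u&=0, &&\beta\in\sigma\Delta_+\cap\Delta_-,\\
(e_\beta\T 1)^{m_\beta}u&=0, &&\beta\in\sigma\Delta_+\cap\Delta_+.
\end{align*}
\end{dfn}

The choice of $\sigma$ is that of \cite[\S3.5]{FKM}. It is forced, since for
any other choice the last line contains the relation $u=0$. Our purpose is to
give a simple proof of the following theorem.

\begin{thm}[{\cite[Theorem 1.2]{FKM}}]\label{main}
For every simple Lie algebra $\fg$ and every $\la\in P$,
\[
E_\la(x,q^{-1},\infty)=w_0\ch U_{w_0\la}.
\]
\end{thm}

The proof in \cite{FKM} identifies $U_\mu$ with a generalized Weyl module with
characteristics and filters it. The filtration is controlled by a case by case
study of the rank two root systems, and it bounds the character by a sum over
paths in the quantum Bruhat graph. The bound is sharp by \cite{FM}, where the
dimensions of the fundamental local Weyl modules are an input. Finally, the sum
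is matched with the formula of Orr and Shimozono \cite{OS}. The related
realizations in \cite{Kat} and \cite{NNS} rest on semi-infinite flag varieties
and on crystal bases, respectively, and \cite{FKMO} takes the character of
$U_\mu$ from \cite{FKM}. None of these results is used below. The geometric and
homological theorems of \cite{FKM} are separate statements, which we do not
discuss.

Our method is to let the weight be real. Let $M(\eta)$, $\eta\in\hR$, be the
largest cyclic module whose generator has weight $\eta$ and whose remaining
weights are strictly shorter than $\eta$. Near the origin it is
one-dimensional. As $\eta$ moves outward on a generic ray, $M(\eta)$ grows by
jumps. We show that each jump is either trivial or a copy of a module that has
already appeared (Theorem~\ref{wall}). For a jump in the direction of a simple
affine root this is a computation with $\mathfrak{sl}_2$. Demazure functors
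transport the statement to all other jumps, and the exactness they need is
supplied by the induction. Reading the jumps from infinity inward gives the
defining relations of $M(\eta)$, and hence $U_\mu=M(\mu+\xi)$ for a small
dominant $\xi$. The Demazure operators then show that $\ch U_\mu$ satisfies the
orthogonality conditions of a Macdonald polynomial.

Several of the ideas have earlier sources. The Demazure functors are due to
Joseph \cite{J}, and Kato \cite{Kat} applied them at level zero to generalized
Weyl modules. Characterizing modules by bounds on their weights goes back to
Polo \cite{P} and van der Kallen \cite{vdK} for Borel subgroups, and was carried
out for $\I$ in \cite{FKMO}. Imposing one relation at a time is the
decomposition procedure of \cite{FM,FKM}, of which Theorem~\ref{wall}(B) is a
version. Ordering walls along a generic line is familiar from the alcove model
\cite{LP}. Real weights, and divided differences truncated by an integer part,
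occur in the work of Sahi, Stokman and Venkateswaran \cite{SSV}. What we add is
the family $M(\eta)$ and the induction on $|\eta|$.

Section~\ref{Prelim} fixes the notation and proves two elementary lemmas.
Section~\ref{Mmod} determines the structure of the modules $M(\eta)$.
Theorem~\ref{main} is deduced in Section~\ref{NM}.

\section{Preliminaries}\label{Prelim}

\subsection{Finite dimensional objects}
We write $\fg=\fn_+\oplus\fh\oplus\fn_-$, with roots
$\Delta=\Delta_+\sqcup\Delta_-$, root vectors $e_\beta\in\fg_\beta$, highest
root $\theta$, and root and weight lattices $Q\subset P\subset\hR$. The Weyl
group is $W$ and its longest element is $w_0$. We fix a $W$-invariant scalar
product $(\cdot\,|\,\cdot)$ on $\hR$ that is rational on $Q$. The simple
$\mathfrak{sl}_2$-module of highest weight $m\ge0$ is $V(m)$, and $V(m)=0$ for
$m<0$.

\subsection{The Iwahori algebra}
Put $\fn=\fn_+\oplus(\fg\T z\bC[z])$ and $\I=\fh\oplus\fn$. The algebra $\fn$ is
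graded by $\hQ=Q\oplus\bZ\delta$, and its degrees are the positive affine roots
$\Delta^a_+$. The simple affine roots $\al_j$, $j\in I^a$, are
$\al_0=\delta-\theta$ and the simple roots of $\fg$. They generate a monoid
$\hQ_+$. For $\tau=\bar\tau+d\delta\in\hQ$ we put $x^\tau=q^dx^{\bar\tau}$. In
scalar products, pairings and lengths, $\tau$ always stands for $\bar\tau$.

The reflection $s_j$ acts on $\hQ$ by $s_j\tau=\tau-\pa{\tau}{\al_j}\al_j$, and
on $\hR$ as the linear reflection in $\bar\al_j$. It permutes
$\Delta^a_+\setminus\{\al_j\}$. For $\zeta\in\hR$ and $i\in\bZ$ we have
\begin{equation}\label{length}
|\zeta-i\al_j|^2-|\zeta|^2=i\,\big(i-\pa{\zeta}{\al_j}\big)\,|\al_j|^2 .
\end{equation}

For $\beta\in\Delta_+$ put $\hb=\beta$ and $e_{\hb}=e_\beta\T1$. For
$\beta\in\Delta_-$ put $\hb=\beta+\delta$ and $e_{\hb}=e_\beta\T z$. The roots
$\hb$ are the $\gamma\in\Delta^a_+$ with $\delta-\gamma\in\Delta^a_+$. Hence
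$s_j\hb=\widehat{s_j\beta}$ unless $\beta=\pm\bar\al_j$.

From now on a \emph{module} is a $\hQ$-graded $\fn$-module $M$. Its
\emph{degrees} are the $\tau$ with $M_\tau\neq0$, and
$\ch M=\sum_\tau(\dim M_\tau)x^\tau$. The shift $M[\tau]$ is normalized by
$\ch M[\tau]=x^\tau\ch M$.

\subsection{Alcoves}
The following lemma will be used twice.

\begin{lem}\label{ray}
Let $S\subset\hR\times\hQ_+$. Suppose that $(s_j\eta,s_j\tau)\in S$ whenever
$(\eta,\tau)\in S$ and $\pa{\eta}{\al_j}<0$. Then $(\eta\,|\,\tau)\ge0$ for all
$(\eta,\tau)\in S$.
\end{lem}

\begin{proof}
Regard $\tau=\bar\tau+d\delta$ as the affine function
$p\mapsto(p\,|\,\bar\tau)+d$ on $\hR$. The action of the $s_j$ on $\hQ$ then
comes from the affine reflections in the faces of the alcove $A$ on which all
$\al_j$ are positive.

Let $(\eta,\tau)\in S$. Choose $p\in A$ such that the ray $p+r\eta$, $r\ge0$,
crosses the affine root hyperplanes one at a time. It visits alcoves $y_kA$,
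where $y_0=1$ and $y_k=y_{k-1}s_{j_k}$. The function $y_{k-1}\al_{j_k}$ is
positive on $y_{k-1}A$ and negative on $y_kA$, so it decreases along the ray.
This means that $\pa{y_{k-1}^{-1}\eta}{\al_{j_k}}<0$. By induction,
$(y_k^{-1}\eta,y_k^{-1}\tau)\in S$ for all $k$. In particular
$y_k^{-1}\tau\in\hQ_+$, so $\tau\ge0$ on $y_kA$. Thus $\tau\geq0$ on the whole
ray, and $(\eta\,|\,\tau)\ge0$.
\end{proof}

\subsection{Demazure functors}
We recall the functors of \cite{J} in a convenient normalization. Fix
$j\in I^a$ and write $\al=\al_j$, $s=s_j$. Let
$\fs=\langle e,h,f\rangle\subset\fg\T\bC[z,z^{-1}]$ be the corresponding
$\mathfrak{sl}_2$, and let $\fb=\langle e,h\rangle$. We have
$\fn=\bC e\oplus\fu$, where $\fu$ is the sum of the other root spaces. The
$\fs$-module $\fu$ is integrable, that is, a sum of finite dimensional modules.

Let $M$ be a module such that $\bigoplus_iM_{\tau+i\al}$ is finite dimensional
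for each $\tau$. Given $n\in\bZ$, let $h$ act on $M_\tau$ by $n+\pa{\tau}{\al}$.
Over $\fb$, the module $M$ is a direct sum of graded Jordan blocks of $e$. Each
block has the form $V(l)\T\bC_c$, where $h$ acts on $\bC_c$ by $c\in\bZ$. We
call $c$ the \emph{center} of the block. We say that $M$ is
\emph{$n$-admissible} (for $j$) if all centers are at least $-1$.

Let $\cD_nM$ be the largest $\fs$-integrable quotient of
\[
\U(\fs\ltimes\fu)\T_{\U(\fb\ltimes\fu)}M=\U(\fs)\T_{\U(\fb)}M,
\]
and let $\iota\colon M\to\cD_nM$ be the natural map. Since $\fu$ is integrable,
the quotient is the same whether it is formed over $\fs\ltimes\fu$ or over
$\fs$. It can therefore be computed block by block:
\begin{equation}\label{block}
\cD_n\big(V(l)\T\bC_c\big)=V(l)\T V(c).
\end{equation}
For $c\ge0$, the map $\iota$ identifies $\bC_c$ with the highest weight line of
$V(c)$. The functor $\cD_n$ is left adjoint to restriction, hence right exact,
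and $\cD_nM=\bC[f]\,\iota(M)$.

We grade $\cD_nM$ by placing $f^i\iota(M_\tau)$ in degree $\tau+(n-i)\al$. Then
$h$ acts in degree $\tau$ by $\pa{\tau}{\al}-n$. The operator
$\dot s=\exp(e)\exp(-f)\exp(e)$ sends $\iota(M_\tau)$ to degree $s\tau$, and
\begin{equation}\label{shift}
\cD_n\big(M[\tau]\big)=\big(\cD_{n+\pa{\tau}{\al}}M\big)[s\tau].
\end{equation}
A graded simple $\fs$-submodule of $\cD_nM$ has \emph{type} $\rho$ if its
highest vector has degree $\rho+n\al$. Its highest weight is then
$m=n+\pa{\rho}{\al}$, and its degrees can be listed in two ways:
\begin{equation}\label{type}
\{\rho+(n-i)\al:\ 0\le i\le m\}=\{s(\rho-i\al):\ 0\le i\le m\}.
\end{equation}

\begin{lem}\label{dem}
\begin{enumerate}
\item[(i)] If $M$ is $n$-admissible, then $\ch\cD_nM=D_n\ch M$, where
\[
D_nF=\frac{sF-x^{(n+1)\al}F}{1-x^{\al}}.
\]
\item[(ii)] If $M$ is $(n-1)$-admissible, then it is $n$-admissible and
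$\iota\colon M\to\cD_nM$ is injective.
\item[(iii)] An extension of $n$-admissible modules is $n$-admissible.
\item[(iv)] Every type occurring in $\cD_nM$ is a degree of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
We use \eqref{block}. Part (i) is Weyl's formula for $V(c)$, which is valid for
$c\ge-1$. For (ii), note that passing from $n-1$ to $n$ raises every center by
one. Part (iv) holds because the highest weights in $V(l)\T V(c)$ are among the
weights $c-l,c-l+2,\dots,c+l$ of the block.

If $e^k$ kills a vector of weight $p$ in this block, then $p\ge c-l$ and
$p+2k\ge c+l+2$, so $p+k\ge c+1$. Equality is attained for $p=c-l$, $k=l+1$.
Thus $M$ is $n$-admissible if and only if $e^k$ is injective on vectors of
$h$-weight $p$ whenever $p+k<0$. This property passes to extensions, which
proves (iii).
\end{proof}

\section{M-modules}\label{Mmod}

\subsection{Definitions}
\begin{dfn}
Let $\eta\in\hR$. An element $\tau\in\hQ$ is \emph{$\eta$-long} if $\tau\ne0$
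and $|\eta+\tau|\ge|\eta|$. The module $M(\eta)$ is the quotient of $\U(\fn)$ by
the left ideal generated by all $\U(\fn)_\tau$ with $\tau$ $\eta$-long. Its
generator, of degree $0$, is denoted by $v$.
\end{dfn}

The nonzero multiples of $\delta$ are long for every $\eta$. The components of
$M(\eta)$ are finite dimensional, and $\bar\tau$ takes finitely many values on
its degrees. So the functors $\cD_n$ apply to it.

We call $\eta$ \emph{generic} if $(\eta\,|\,\tau)\ne0$ for all
$\tau\in Q\setminus\{0\}$. A generic $\eta$ lies \emph{on a wall} if
$|\eta+\tau|=|\eta|$ for some $\tau\in Q\setminus\{0\}$. This equation reads
$(\eta\,|\,\tau/|\tau|^2)=-1/2$, so by genericity $\tau$ is unique. We then
write $\eta'=\eta+\tau$. For example, if $\pa{\eta}{\beta}\in\bZ$ for a root
$\beta$, then $\eta$ lies on a wall and $\eta'=s_\beta\eta$.

Let $\eta$ be generic and $r>0$. An element $\tau\ne0$ is $r\eta$-long if and
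only if $2r(\eta\,|\,\tau)+|\tau|^2\ge0$. So the set of long elements shrinks as
$r$ grows, and it changes only when $r\eta$ passes a wall. At such a point
$|\tau|\le2r|\eta|$, so each bounded interval contains finitely many of these
values of $r$. They are the same for all elements of $W\eta$.

For $\eta$ on a wall we put $\eta_\pm=(1\pm\varepsilon)\eta$, with
$\varepsilon>0$ so small that the segment $[\eta_-,\eta_+]$ meets no other wall.
We have $M(\eta_-)=M(\eta)$ and an exact sequence
\begin{equation}\label{ses}
0\to K(\eta)\to M(\eta_+)\to M(\eta_-)\to0 .
\end{equation}
Every degree $\tau$ of $M(\eta_+)$ satisfies $|\eta+\tau|\le|\eta|$. The kernel
$K(\eta)$ is generated by the components of degrees $\eta'-\eta+d\delta$,
$d\in\bZ$.

\subsection{From one chamber to the next}
Fix $j\in I^a$. Suppose that $a=\pa{\eta}{\al}$ is positive and not an integer,
and put $n=\fl{a}$. If $\rho$ is the type of a simple submodule of some $\cD_nM$,
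its highest weight $m$ is the integer part of the non-integer
$\pa{\eta+\rho}{\al}$. So \eqref{length} gives
\begin{equation}\label{ineq}
\begin{aligned}
|\eta+\rho-i\al|&<|\eta+\rho| &&\text{for }0<i\le m,\\
|\eta+\rho+i\al|&>|\eta+\rho| &&\text{for }i>0 .
\end{aligned}
\end{equation}

\begin{prop}\label{reflect}
Under these assumptions, $v\mapsto\dot s\,\iota(v)$ defines an isomorphism
$M(s\eta)\cong\cD_nM(\eta)$. Moreover, $M(s\eta)$ is $\fl{-a}$-admissible and
$\cD_{\fl{-a}}M(s\eta)=0$.
\end{prop}

\begin{proof}
Let $L=\U(\fn)/\U(\fn)e$ and $N=\cD_nL$. By adjunction, $N$ is the universal
integrable module generated by a vector of $h$-weight $n$ killed by $e$. Thus
$N=\U(\fu)\T V(n)$. By the PBW theorem, $N\cong\U(\fn)/\U(\fn)e^{n+1}$, with
generator $\dot s\,\iota(1)$. Since $\al$ is $\eta$-long and $(n+1)\al$ is
$s\eta$-long, $M(\eta)$ is a quotient of $L$ and $M(s\eta)$ is a quotient of $N$.

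Decompose $N$ into graded simple $\fs$-modules. Let $B$ be the sum of the
summands whose type is $\eta$-long. We show that $M(s\eta)$ and $\cD_nM(\eta)$
are both equal to $N/\U(\fu)B$. By \eqref{ineq},
\begin{equation}\label{short}
\text{if a type $\rho$ is not $\eta$-long, then neither is $\rho-i\al$ for
$0\le i\le m$.}
\end{equation}

An element $s\tau$ is $s\eta$-long exactly when $\tau$ is $\eta$-long. By
\eqref{type} and \eqref{short}, all components of $N$ of $s\eta$-long degree lie
in $B$. Conversely, a summand of $B$ of type $\rho$ is generated under $e$ by
its lowest vector, whose degree $s\rho$ is $s\eta$-long. Since
$\U(\fn)=\U(\fu)\bC[e]$, we get $M(s\eta)=N/\U(\fu)B$.

By right exactness, $\cD_nM(\eta)=N/\U(\fu)B'$, where $B'$ is the $\fs$-module
generated by the $\iota(L_\tau)\subset N_{\tau+n\al}$ with $\tau$ $\eta$-long.
By \eqref{type} and \eqref{short}, $B'\subset B$. Conversely, the highest vector
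of a summand of $B$ of type $\rho$ lies in
\[
N_{\rho+n\al}=\sum_{i\ge0}f^i\iota(L_{\rho+i\al}),
\]
and all these $\rho+i\al$ are $\eta$-long by \eqref{ineq}. Hence $B'=B$.

Finally, $\cD_nM(\eta)$ is integrable, with $h$ acting in degree $\tau$ by
$\pa{\tau}{\al}-n$. So its centers for the parameter $-n$ are all $0$. For the
parameter $\fl{-a}=-n-1$ they are all $-1$, and the last assertion follows from
\eqref{block}.
\end{proof}

\subsection{The decomposition procedure}

\begin{thm}\label{wall}
Let $\eta$ be generic.
\begin{enumerate}
\item[(A)] If $\eta$ is not on a wall, then $M(\eta)$ is finite dimensional, and
it is $\fl{\pa{\eta}{\al_j}}$-admissible for each $j\in I^a$.
\item[(B)] If $\eta$ is on a wall and $K(\eta)\neq0$, then there is a root
$\beta$ such that $k=-\pa{\eta}{\beta}$ is a positive integer, so that
$\eta'=s_\beta\eta=\eta+k\beta$, and $v\mapsto e_{\hb}^{\,k}v$ defines an
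isomorphism
\[
M(\eta'_-)[k\hb]\cong K(\eta).
\]
\end{enumerate}
\end{thm}

\begin{proof}
We move outward along all the rays of a $W$-orbit at once. Before the first
wall, $M(\eta)=\bC$ and each $\fl{\pa{\eta}{\al_j}}$ is $0$ or $-1$, so (A)
holds. Between two consecutive walls neither the module nor these integers
change. We may therefore fix $\eta$ on a wall and assume (A) for all $\zeta_-$,
$\zeta\in W\eta$. We must prove (B) for all $\zeta$ and (A) for all $\zeta_+$.

\smallskip\noindent
\emph{Step 1. Suppose that {\rm(B)} holds for $\zeta$. Then for each $j$ the
three modules $K(\zeta)$, $M(\zeta_+)$, $M(\zeta_-)$ are finite dimensional and
$n$-admissible, where $n=\fl{\pa{\zeta}{\al}}$. Moreover, {\rm(A)} holds for
$\zeta_+$.}

We have $\fl{\pa{\zeta_-}{\al}}\le n$, so $M(\zeta_-)$ is $n$-admissible by the
induction hypothesis and Lemma~\ref{dem}(ii). If $K(\zeta)\ne0$, then
$\zeta'\in W\eta$, and in the same way $M(\zeta'_-)$ is admissible for the
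parameter $\fl{\pa{\zeta'}{\al}}=n+\pa{k\beta}{\al}$. This says that
$K(\zeta)\cong M(\zeta'_-)[k\hb]$ is $n$-admissible. Both modules are finite
dimensional. By \eqref{ses} and Lemma~\ref{dem}(iii), $M(\zeta_+)$ is finite
dimensional and $n$-admissible.

If $\pa{\zeta}{\al}>0$, then $n=\fl{\pa{\zeta_+}{\al}}$, so this is the
admissibility required in (A). If $\pa{\zeta}{\al}<0$, the required
admissibility is part of Proposition~\ref{reflect}.

\smallskip\noindent
\emph{Step 2. If $\pa{\zeta}{\al}=-k$ is a negative integer for some $j$, then
{\rm(B)} holds for $\zeta$.}

Here $\zeta'=s\zeta$, and we take $\hb=\al$. Proposition~\ref{reflect} gives
\[
M(\zeta_+)=\cD_kM(\zeta'_+),\qquad M(\zeta_-)=\cD_{k-1}M(\zeta'_-).
\]
The module $K(\zeta')$ is generated in degrees $-k\al+d\delta$, and $d\ne0$
because $-k\al\notin\hQ_+$. The map $\iota\colon M(\zeta'_+)\to M(\zeta_+)$ sends
these generators to the long degrees $d\delta$. Hence it kills $K(\zeta')$, and
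right exactness gives
\[
M(\zeta_+)=\cD_kM(\zeta'_-).
\]
By induction, $M(\zeta'_-)$ is $(k-1)$-admissible. By Lemma~\ref{dem}(ii),
$\iota$ embeds $M(\zeta'_-)[k\al]$ into $M(\zeta_+)$. It sends the generator to
a nonzero multiple of $e^kv$, which lies in $K(\zeta)$. The image is all of
$K(\zeta)$, since Lemma~\ref{dem}(i) gives
\[
\ch K(\zeta)=(D_k-D_{k-1})\ch M(\zeta'_-)=x^{k\al}\ch M(\zeta'_-).
\]

\smallskip\noindent
\emph{Step 3. If {\rm(B)} holds for $\zeta$ and $a=\pa{\zeta}{\al}>0$, then
{\rm(B)} holds for $s\zeta$.}

By Step 2 we may assume $a\notin\bZ$. Then $n=\fl{a}$ is also the integer part
of $\pa{\zeta_\pm}{\al}$. Applying $\cD_n$ to \eqref{ses} for $\zeta$ and using
Proposition~\ref{reflect}, we obtain an exact sequence
\[
\cD_nK(\zeta)\to M(s\zeta_+)\to M(s\zeta_-)\to0 .
\]
By Step 1 and Lemma~\ref{dem}(i), the character of the middle term is the sum of
the other two characters. Therefore $\cD_nK(\zeta)\cong K(s\zeta)$.

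Suppose that this module is nonzero. Then $K(\zeta)\cong M(\zeta'_-)[k\hb]$, and
$\beta\ne\pm\bar\al$ because $a\notin\bZ$. The number $a'=\pa{\zeta'}{\al}$ is
not an integer either, so $\fl{a'}=\fl{\pa{\zeta'_-}{\al}}$. By \eqref{shift},
\[
K(s\zeta)\cong\big(\cD_{\fl{a'}}M(\zeta'_-)\big)[k\,\widehat{s\beta}].
\]
By Proposition~\ref{reflect}, the right side would vanish if $a'<0$. So $a'>0$,
and the right side is $M(s\zeta'_-)[k\,\widehat{s\beta}]$. Its generator goes to
$\dot s\,\iota(e_{\hb}^{\,k}v)$, which is a nonzero multiple of
$e_{\widehat{s\beta}}^{\,k}\,\dot s\,\iota(v)$. This is (B) for $s\zeta$.

\smallskip\noindent
\emph{Step 4. {\rm(B)} holds for all $\zeta\in W\eta$.}

Let $S$ be the set of pairs $(\zeta,\tau)$ such that (B) fails for
$\zeta\in W\eta$, and $\tau\ne0$ is a degree of $M(\zeta_+)$ with
$|\zeta+\tau|=|\zeta|$. If (B) fails for $\zeta$, then $K(\zeta)\ne0$, so such a
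$\tau$ exists. It thus suffices to show that $S$ is empty. For
$(\zeta,\tau)\in S$ we have $\tau\notin\bZ\delta$, and hence
$(\zeta\,|\,\tau)=-|\tau|^2/2<0$. So it is enough to check the hypothesis of
Lemma~\ref{ray}.

Let $(\zeta,\tau)\in S$ and $\pa{\zeta}{\al}<0$. By Step 2 this number is not an
integer, and by Step 3, (B) fails for $s\zeta$. We have
$M(\zeta_+)=\cD_nM(s\zeta_+)$ with $n=\fl{\pa{s\zeta}{\al}}$. By \eqref{type} and
Lemma~\ref{dem}(iv), $s\tau=\rho-i\al$, where the type $\rho$ is a degree of
$M(s\zeta_+)$ and $0\le i\le m$. If $i>0$, then \eqref{ineq} gives
\[
|\zeta+\tau|=|s\zeta+\rho-i\al|<|s\zeta+\rho|\le|\zeta|,
\]
which is false. So $s\tau=\rho$, and $(s\zeta,s\tau)\in S$.

\smallskip
Steps 4 and 1 complete the induction.
\end{proof}

Combining (A) with Proposition~\ref{reflect} and Lemma~\ref{dem}(i), we obtain a
Demazure character formula.

\begin{cor}\label{DCF}
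Let $\eta$ be generic and not on a wall, and let $a=\pa{\eta}{\al}>0$. Then
$\ch M(s\eta)=D_{\fl{a}}\ch M(\eta)$.
\end{cor}

\subsection{Generators and relations}

\begin{cor}\label{pres}
Let $\eta$ be generic and not on a wall. Then $M(\eta)$ has the defining
relations
\begin{align}
\fn_\gamma\,v&=0, &&\gamma\in\Delta^a_+,\quad(\eta\,|\,\gamma)\ge0,\label{R1}\\
e_{\hb}^{\,k}\,v&=0, &&\beta\in\Delta,\quad k>-\pa{\eta}{\beta}>0.\label{R2}
\end{align}
\end{cor}

\begin{proof}
These relations have $\eta$-long degrees, so they hold in $M(\eta)$. Let $N$ be
the module defined by \eqref{R1} alone. It maps onto $M(r\eta)$ for all $r>0$.
By the PBW theorem, every nonzero degree $\rho$ of $N$ has $(\eta\,|\,\rho)<0$,
so $\rho$ is not $r\eta$-long for large $r$.

Fix $\tau$. Only finitely many $\rho\in\hQ_+$ satisfy $\tau-\rho\in\hQ_+$. Hence
$N_\tau=M(r\eta)_\tau$ for a large $r$, which we choose so that $r\eta$ is not
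on a wall. By Theorem~\ref{wall}(B), $M(\eta)$ is obtained from $M(r\eta)$ by
imposing finitely many relations $e_{\hb}^{\,k}v=0$, where
$k=-r'\pa{\eta}{\beta}>0$ and $1<r'<r$. All of them occur in \eqref{R2}. So the
relations \eqref{R2} generate the kernel of $N\to M(\eta)$ in degree $\tau$, and
$\tau$ was arbitrary.
\end{proof}

\section{Nonsymmetric Macdonald polynomials at infinity}\label{NM}

\subsection{Orthogonality}
The Cherednik kernel is the series
\[
\kappa_t=\prod_{\gamma\in\Delta^a_+}
\Big(\frac{1-x^\gamma}{1-tx^\gamma}\Big)^{\dim\fn_\gamma}
\in\bZ[t][\![\hQ_+]\!].
\]
We write $\kappa_0$ for its value at $t=0$.

\begin{prop}\label{orth}
Let $\eta$ be generic and not on a wall. If $x^\tau$, $\tau\in\hQ$, occurs in
$\kappa_0\ch M(\eta)$, then $|\eta+\tau|\ge|\eta|$.
\end{prop}

\begin{proof}
Consider the pairs $(\zeta,\tau)$ such that $\zeta\in W\eta$ and $x^\tau$ occurs
in $\kappa_0\ch M(\zeta)$. Let $S$ consist of those for which $|\zeta+\tau|$ is
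minimal; the minimum exists since $W\eta+Q$ is a finite union of cosets of $Q$.
It suffices to check the hypothesis of Lemma~\ref{ray}, because
$(\zeta\,|\,\tau)\ge0$ implies $|\zeta+\tau|\ge|\zeta|$. So let
$(s\zeta,s\tau)\in S$ with $\pa{\zeta}{\al}>0$. We show that $(\zeta,\tau)\in S$.

Write $\kappa_0=(1-x^\al)\kappa'$. The series $\kappa'$ is $s$-invariant. Put
$\phi=\kappa'\ch M(\zeta)=\sum_\rho\phi_\rho x^\rho$ and
$n=\fl{\pa{\zeta}{\al}}$. By Corollary~\ref{DCF},
\[
\kappa_0\ch M(\zeta)=(1-x^\al)\phi,\qquad
\kappa_0\ch M(s\zeta)=s\phi-x^{(n+1)\al}\phi .
\]
Let $b=\pa{\zeta+\tau}{\al}\notin\bZ$ and $m=\fl{b}=n+\pa{\tau}{\al}$. The
coefficient of $x^{s\tau}$ in the second series is
\[
c=\phi_\tau-\phi_{\tau-(m+1)\al},
\]
and $c\ne0$ by assumption. By \eqref{length} and minimality, $x^{\tau-i\al}$
does not occur in the first series when $i$ lies strictly between $0$ and $b$.
That is, $\phi_{\tau-i\al}=\phi_{\tau-(i+1)\al}$ for these $i$. If $b<0$, this
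gives $c=0$, which is excluded. If $b>0$, it gives $c=\phi_\tau-\phi_{\tau-\al}$.
So $x^\tau$ occurs in the first series, and $(\zeta,\tau)\in S$.
\end{proof}

\subsection{Macdonald polynomials}
For $\nu\in P$, let $[x^\nu]F$ be the coefficient of $x^\nu$ in $F$, viewed as a
series in $q$. Put $\overline{F}(x,q,t)=F(x^{-1},q^{-1},t^{-1})$. The
polynomials $E_\la\in\bQ(q,t)[P]$ are characterized by the conditions
\begin{equation}\label{mac}
E_\la\in x^\la+\sum_{\nu\prec\la}\bQ(q,t)\,x^\nu,\qquad
[x^0]\big(E_\nu\overline{E_\la}\,\kappa_t\big)=0\quad\text{for }\nu\ne\la
\end{equation}
(see \cite{Ch} or \cite[\S5.2]{M}). Here $\prec$ is the usual Cherednik order.
If $\nu\prec\la$, then $\nu-\la\in Q$, and either $|\nu|<|\la|$, or
$|\nu|=|\la|$ and $\nu-\la$ is a nonzero sum of positive roots. The diagram
automorphism $-w_0$ preserves $\prec$ and $\kappa_t$, so it sends $E_\la$ to
$E_{-w_0\la}$. Theorem~\ref{main} is therefore equivalent to
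\begin{equation}\label{goal}
\ch U_\mu=E_{-\mu}(x^{-1},q^{-1},\infty)=\overline{E_{-\mu}}\,\big|_{t=0},
\qquad\mu\in P .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\mu\in P$. Choose a strictly dominant $\xi\in\hR$ such that $\eta=\mu+\xi$
is generic and not on a wall; this excludes countably many hyperplanes. Take
$\xi$ so small that $0<\pa{\xi}{\beta}<1$ for $\beta\in\Delta_+$, and that the
finite set
\[
\Sigma=\{\nu\in\mu+Q:\ |\nu+\xi|<|\mu+\xi|\}
\]
consists exactly of the $\nu\in\mu+Q$ for which the pair
$\big(|\nu|,(\nu\,|\,\xi)\big)$ is lexicographically smaller than
$\big(|\mu|,(\mu\,|\,\xi)\big)$.

Since $\sigma$ in Definition~\ref{defU} is as long as possible, $\sigma\Delta_+$
consists of the roots with $m_\beta>0$ and the negative roots with $m_\beta=0$.
These are the roots with $(\eta\,|\,\beta)<0$. For such a root, the least
integer greater than $-\pa{\eta}{\beta}$ is $m_\beta$ if $\beta\in\Delta_+$, and
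$m_\beta+1$ if $\beta\in\Delta_-$. So the relations of $U_\mu$ are those of
Corollary~\ref{pres}. Hence $U_\mu\cong M(\eta)$ as $\fn$-modules, and
$\ch U_\mu=x^\mu\ch M(\eta)$. By the definition of $M(\eta)$ and
Proposition~\ref{orth}, $F=\ch U_\mu$ solves the following system at $t=0$:
\begin{equation}\label{system}
F=x^\mu+\sum_{\nu\in\Sigma}c_\nu x^\nu,\qquad
[x^\nu](\kappa_tF)=0\quad\text{for }\nu\in\Sigma .
\end{equation}

Next, if $\nu\in\Sigma\cup\{\mu\}$ and $-\nu'\prec-\nu$, then the pair attached
to $\nu'$ is lexicographically smaller than that of $\nu$, so $\nu'\in\Sigma$.
Thus $\overline{E_{-\mu}}$ has the shape required in \eqref{system}, and the
$E_{-\nu}$, $\nu\in\Sigma$, span the same space as the $x^{-\nu}$,
$\nu\in\Sigma$. By \eqref{mac}, $F=\overline{E_{-\mu}}$ solves \eqref{system}
over $\bQ(t)(\!(q)\!)$.

Finally, \eqref{system} is a square linear system for the $c_\nu$, with
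coefficients in $\bZ[t][\![q]\!]$ and matrix
$\big([x^{\nu-\nu'}]\kappa_t\big)_{\nu,\nu'\in\Sigma}$. Modulo $q$, the series
$\kappa_t$ has constant term $1$ and involves only sums of positive roots. So
the matrix is unitriangular modulo $q$, hence invertible over $\bZ[t][\![q]\!]$.
It follows that the coefficients of $\overline{E_{-\mu}}$ lie in
$\bZ[t][\![q]\!]$, and that their values at $t=0$ form the unique solution of
the system at $t=0$. This proves \eqref{goal}.
\end{proof}

\begin{rem}
With $-\xi$ in place of $\xi$ and $E_\mu$ in place of $\overline{E_{-\mu}}$, the
same argument gives $E_\mu(x,q,0)=x^\mu\ch M(\mu-\xi)$, and
Corollary~\ref{pres} presents this module by generators and relations. This
recovers the $t=0$ character formulas of \cite{CI} and \cite{FKMO}. The two
specializations thus correspond to two opposite perturbations of the same
integral weight.
\end{rem}

\end{document}
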